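\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\X{{\mathcal X}}
\def\F{{\mathcal F}}
\def\OO{{\mathcal O}}
\def\h{{\mathfrak h}}
\def\ch{\operatorname{ch}}
\def\td{\operatorname{td}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title[McKay correspondence for all Chern numbers]
{A McKay Correspondence for All Chern Numbers: Symplectic Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a holomorphic symplectic orbifold we define Chern classes in the Chen-Ruan ring. They are read off from the logarithm of a square root of Kawasaki's Todd class. We prove that if the orbifold is projective, then these classes compute the pushforward of {\it every polynomial in the Chern classes} of any projective crepant resolution (Theorem 1.1). In particular, an explicit orbifold formula gives the complex cobordism class of the resolution. For symmetric products it becomes an exponential formula of Dey-Wohlfahrt type for all characteristic classes of Hilbert schemes of points (Theorem 1.2).
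\end{abstract}

\maketitle

\section{Introduction}

Let a finite group $G$ act on a smooth projective variety $X$, freely in codimension one, and let $f:Y\to X/G$ be a crepant resolution. The numerical McKay correspondence \cite{Ba} and its class version \cite{FLNU,Al,O} read
\begin{equation}\label{known}
\chi(Y)=\frac1{|G|}\sum_{gh=hg}\chi(X^{g,h}),\qquad
f_*\bigl(c(Y)\frown[Y]\bigr)=C^{orb}_*(X/G).
\end{equation}
Ohmoto \cite{O} expressed the generating function of the classes $C_*^{orb}$ of symmetric products as an exponential of a sum over subgroups of finite index, and raised the question of how such orbifold formulas relate to resolutions. Now (\ref{known}) is linear in the Chern classes of $Y$, and it says nothing about a number such as $\int_Yc_2^2$. Borisov-Libgober \cite{BL} extended the correspondence to the elliptic class. For general singularities this is a natural limit: by Totaro \cite{To}, the Chern numbers unchanged by classical flops are those of the elliptic genus.

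We show that in the symplectic case {\it all} characteristic classes obey a McKay correspondence. Let $\X$ be a connected effective complex orbifold of dimension $2n$ with a holomorphic symplectic form, and assume that its coarse space $Z$ is projective. Write $\pi:\X\to Z$. We work in the Chen-Ruan ring $H^*_{CR}(\X)$ with complex coefficients, and ``degree $k$'' means real degree $2k$. Its sectors consist of pairs $(x,g)$ with $g$ in the stabilizer $G_x$. On a sector, let $T^g$ be the fixed part of the tangent bundle. Let $\zeta_j$ and $x_j$ ($1\le j\le 2a(g)$) be the eigenvalues of $g$ and the Chern roots on the moving part. Define $\Omega\in H^*_{CR}(\X)$ by
\begin{equation}\label{Omega}
\Omega|_g=i^{\,a(g)}\left(\frac{\td(T^g)}{\prod_j(1-\zeta_j^{-1}e^{-x_j})}\right)^{1/2},
\end{equation}
where $i=\sqrt{-1}$ and the root has positive constant term. Take the logarithm {\it for the Chen-Ruan product}, and put
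\begin{equation}\label{chdef}
\widetilde{\ch}_{2k}=-\frac{4k}{B_{2k}}\,[\log\Omega]_{2k},\qquad
\widetilde{\ch}_{2k-1}=0\qquad(k\ge1).
\end{equation}
Here $B_{2k}$ are the Bernoulli numbers and $[\ \cdot\ ]_{2k}$ is the part of degree $2k$. Newton's identities turn (\ref{chdef}) into classes $\tilde c_k\in H^{2k}_{CR}(\X)$. We denote the untwisted component of a class $\alpha$ by $\alpha^{un}$.

\begin{thm}\label{main}
Let $f:Y\to Z$ be any projective crepant resolution. For every polynomial $P$ we have, in $H_*(Z;\C)$,
$$f_*\bigl(P(c_1(Y),c_2(Y),\dots)\frown[Y]\bigr)
=\pi_*\bigl(P(\tilde c_1,\tilde c_2,\dots)^{un}\frown[\X]\bigr).$$
In particular, the Chern numbers of $Y$ are
$\int_Yc_{k_1}\cdots c_{k_l}=\int_\X(\tilde c_{k_1}\cdots\tilde c_{k_l})^{un}$.
\end{thm}

It is convenient to collect all characteristic classes in one family. For $s=(s_1,\dots,s_r)$ put
$$\hat A_s(Y)=\prod_{j=1}^r\prod_x\frac{s_jx/2}{\sinh(s_jx/2)},\qquad
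(y_1,\dots,y_{2r})=(s_1,-s_1,\dots,s_r,-s_r),$$
where $x$ runs over the Chern roots of $Y$. For $r\ge n$ the coefficients of $\hat A_s(Y)$ span all polynomials in the Chern classes of the symplectic manifold $Y$. On the orbifold side, $\hat A_s$ becomes a weighted sum over representations of the free group
$$A=\langle\gamma_1,\dots,\gamma_{2r}\mid\gamma_1\cdots\gamma_{2r}=1\rangle$$
in the stabilizers. So $A$ takes the place that $\Z^2$ has in (\ref{known}).

A subgroup $B\subset A$ of finite index gives a connected curve $C_B$ covering $\PP^1$, unramified away from $2r$ marked points. If $p\in C_B$ lies over the $j$-th marked point, let $k_p$ be its ramification index and $y_p=y_j$. Set
$$w_B=\prod_p\frac{(iy_p)^{k_p-1}}{k_p},\qquad e_B=\frac1{24}\sum_p(k_py_p)^2 .$$

\begin{thm}\label{sym}
Let $S$ be a projective K3 or abelian surface and $f:S^{[n]}\to S^{(n)}$ the Hilbert-Chow morphism. Let $\alpha_B$ be $1+e_Bc_2(S)$, $c_2(S)$ or $0$, according as $C_B$ has genus $0$, $1$ or at least $2$. Then
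$$\sum_{n=0}^\infty f_*\bigl(\hat A_s(S^{[n]})\frown[S^{[n]}]\bigr)z^n
=\exp\left(\sum_B\frac{w_B}{|A:B|}(zD)^{|A:B|}(\alpha_B\frown[S])\right).$$
\end{thm}

As in \cite{O}, $D^d$ is the pushforward along the diagonal $S\to S^{(d)}$, and the product is induced by addition of zero-cycles.

The proof has two parts. In \S3 we show that both sides of Theorem \ref{main} are sums of characteristic classes of the strata, and that these are determined by equivariant integrals over local models. In \S\S4--6 we compare the integrals. Here we use the known classification of resolvable irreducible symplectic quotient singularities of dimension at least six. In dimension four that classification leaves $45$ groups undecided \cite{BST}, so there we give an argument valid for any group.

We mention the closest earlier work. Ruan's conjecture \cite{R} predicts a ring isomorphism $H^*(Y)\simeq H^*_{CR}(\X)$; see \cite{LS,FG} for Hilbert schemes and \cite{GK} for linear quotients. It does not say which classes correspond to $c_k(Y)$, and we neither use it nor prove it. For Hilbert schemes, the existence of universal formulas is due to Ellingsrud-G\"ottsche-Lehn \cite{EGL} and Boissi\`ere \cite{Bo}. Boissi\`ere and Nieper-Wi{\ss}kirchen \cite{BN} computed them for the affine plane, including the case of $\sqrt{\td}$. Classes shaped like (\ref{Omega}) occur in the algebraic index theorem for orbifolds \cite{FST,PPT}. A different kind of orbifold Chern class is studied in \cite{EJK}.

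\section{Review on Chen-Ruan cohomology}

\subsection{The product}
We follow \cite{CR,FG,JKK}. For $0\le\lambda<1$ let $T_{g,\lambda}$ be the part of the tangent bundle $T$ on which $g$ acts by $e^{2\pi i\lambda}$. The age $\sum\lambda\dim T_{g,\lambda}$ equals $a(g)$ because $g$ is symplectic, and the unit $1_g$ of the sector has degree $a(g)$. We call $g$ a {\it reflection} if $a(g)=1$, and we put
$$d_g=\det(1-g\,|\,T/T^g)^{1/2}>0 .$$
Two descriptions of the product will be used.

\begin{enumerate}
\item[(i)] {\it Multiple products}: The class $(\alpha_1\cdots\alpha_l)^{un}$ is a pushforward from the orbifold of tuples $(x,g_1,\dots,g_l)$ with $g_1\cdots g_l=1$. The integrand is $\prod\alpha_j|_{g_j}$ times the top Chern class of an obstruction bundle, whose rational $K$-class is
$$\sum_{j,\lambda}\lambda\,T_{g_j,\lambda}-T/T^{g_1,\dots,g_l}.$$
\item[(ii)] {\it Linear models}: Let $H\subset Sp(T)$ be finite. Let $u\in\End_H(T)$ be semisimple with eigenvalues $u_j$, and let $a_j(g)$ be the age of $g$ on the $j$-th eigenspace. The equivariant Chen-Ruan ring of $[T/H]$, evaluated at $u$, consists of the conjugation invariant combinations of the $1_g$, with
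$$1_g1_h=\prod_ju_j^{a_j(g)+a_j(h)-a_j(gh)}1_{gh},\qquad
\int\sum_g\alpha_g1_g=\frac{\alpha_1}{|H|\det u}.$$
\end{enumerate}

\subsection{Multiplicative classes}
Write $\Omega(y)=\sum_ky^k[\Omega]_k$ and
$$\hat A_s(\X)=\Omega(y_1)\cdots\Omega(y_{2r}).$$
By (\ref{chdef}),
$$\log\hat A_s(\X)=-\sum_{k\ge1}\frac{B_{2k}}{2k}\Bigl(\sum_js_j^{2k}\Bigr)\widetilde{\ch}_{2k}.$$
The same formula expresses $\log\hat A_s(Y)$ by the $\ch_{2k}(Y)$. For $r\ge n$ the power sums with $k\le n$ are algebraically independent. The odd Chern classes of $Y$ vanish. Hence Theorem \ref{main} is equivalent to
\begin{equation}\label{goal}
f_*\bigl(\hat A_s(Y)\frown[Y]\bigr)=\pi_*\bigl(\hat A_s(\X)^{un}\frown[\X]\bigr)
\quad\text{for all } r \text{ and } s.
\end{equation}

\begin{exam}
For an abelian surface modulo $\pm1$ we have $\Omega=1+\frac i2\sum1_p$, summed over the $16$ fixed points, and $\int1_p^2=\frac12$. Thus $\tilde c_2=24[\log\Omega]_2=3\sum1_p^2$ has degree $24$.
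\end{exam}

\begin{rem}
The classes $\tilde c_k$ exist whether or not $Z$ has a crepant resolution. By (\ref{known}) and Theorem \ref{main}, a projective crepant resolution can exist only if $\int\tilde c_{2n}^{\,un}$ equals the orbifold Euler characteristic. For an abelian fourfold modulo $\pm1$ these numbers are $8064$ and $384$.
\end{rem}

\section{Local classes}

\subsection{Local models}
Since $Z$ is $\Q$-factorial, there is an $f$-ample divisor $-\sum\nu_jE_j$ with $E_j$ exceptional and $\nu_j>0$. Then $Y=\operatorname{Proj}\bigoplus_kJ_k$, where $J_k=f_*\OO(-k\sum\nu_jE_j)$.

The map $f$ is semismall \cite{Ka2}. So each $E_j$ lies over a stratum of codimension two, along which $Y$ is the minimal resolution of a family of du Val singularities. By \cite{IR}, the exceptional divisors over a linear chart at $x$ correspond to the conjugacy classes of reflections $g\in G_x$. The valuation $v_g$ of such a divisor is proportional to the monomial valuation giving weight $\lambda$ to the coordinates along $T_{g,\lambda}$. A $g$-equivariant change of coordinates preserves it, because a monomial with the character of such a coordinate has weight in $\lambda+\Z_{\ge0}$. The $\nu_j$ thus define a class function $\nu$ on reflections, and in the chart
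\begin{equation}\label{ideal}
J_k=\{\,h\mid v_g(h)\ge k\,\nu(g)\ \text{ for all reflections } g\in G_x\,\}.
\end{equation}

We call $(T,H,\nu)=(T_x,G_x,\nu)$ the {\it type} of $x$, and usually omit $\nu$. Applied to the linear space $T$, formula (\ref{ideal}) defines a projective morphism $\tilde T\to T/H$. It is equivariant for the group $L\subset GL(T)$ of automorphisms of the type, whose Lie algebra is $\End_H(T)$. Near the origin it is isomorphic to $f$, so by scaling it is a crepant resolution. By (\ref{ideal}), any local isomorphism of charts that respects the stabilizers and $\nu$ lifts to $Y$, and it does so holomorphically in families.

A subgroup $K\subset H$ is {\it parabolic} if it is the stabilizer of a vector. Then $(T,K)$ is the type of a point near $x$.

\subsection{Symbols}
Let $\mathcal P$ be the orbifold of pairs $(x,K)$ with $K\subset G_x$ parabolic. Over a chart it is $[\coprod_KT^K/H]$, so it is smooth and compact, and $\iota:\mathcal P\to\X$ is finite. On a component of type $(T,K)$, the pullback of the tangent bundle of $\X$ has as structure group the automorphism group of that type.

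\begin{definition}
Suppose that $Q$ assigns to each type a power series $Q_{T,K}(u)$ on $\End_K(T)$, compatibly with isomorphisms of types. It defines a characteristic class on $\mathcal P$. We call
$$[Q]=\pi_*\iota_*(Q\frown[\mathcal P])\in H_*(Z)$$
a {\it local class}, with {\it symbol}
\begin{equation}\label{symbol}
I_{T,H}(u)=\frac1{|H|}\sum_{K\subset H\ \mathrm{parabolic}}\frac{Q_{T,K}(u)}{\det(u|T^K)},
\qquad u\in\End_H(T).
\end{equation}
\end{definition}

The symbols determine $Q$ by induction on $|H|$. The symplectic form reduces the structure groups. Therefore $[Q]$ depends only on the values of $Q_{T,K}$ at {\it symplectic} $u$, that is, on $\End_K(T)\cap\mathfrak{sp}(T)$.

Consider more generally an orbifold of pairs $(x,\delta)$, where $\delta$ is a finite list of elements and subgroups of $G_x$. It is a finite covering of components of $\mathcal P$: send $\delta$ to the pointwise stabilizer of its fixed space $T^\delta$. Hence the pushforward of a characteristic class $q_\delta$ of this orbifold is local, with $Q_{T,K}=\sum_{T^\delta=T^K}q_\delta$. Its symbol is
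\begin{equation}\label{cover}
\frac1{|H|}\sum_\delta\frac{q_\delta(u)}{\det(u|T^\delta)}.
\end{equation}

\begin{prop}\label{local}
Both sides of {\rm(\ref{goal})} are local classes, say $[Q^Y]$ and $[Q^\X]$. Their symbols are the equivariant integrals
$$I^Y_{T,H}(u)=\int_{\tilde T}\hat A_s(\tilde T),\qquad
I^\X_{T,H}(u)=\int_{[T/H]}\Omega(y_1)\cdots\Omega(y_{2r}).$$
\end{prop}

The first integral is defined by localization for a maximal torus of $L$. This torus contains the scalars, so its fixed locus is compact. The assertion about $\X$ follows from (i), (ii) and (\ref{cover}). We prove the assertion about $Y$ in the next subsection.

\subsection{Natural sheaves}
We adapt the notion of a natural bundle \cite{ET}. Let $U$ be a disjoint union of linear charts covering $\X$. An isomorphism between open subsets of $U$ is {\it admissible} if it respects the stabilizers and $\nu$. A {\it natural sheaf} is a coherent analytic sheaf $\F$ on $U$ with an isomorphism $\gamma^*\F\simeq\F$ for every holomorphic family $\gamma$ of admissible isomorphisms. These must be compatible with composition, restriction and change of the parameter manifold.

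Natural sheaves form an abelian category. Changes of charts are admissible, so natural sheaves descend to $\X$. As an example, let $F$ be the union of the components of $\mathcal P$ of type $(T,H)$. A representation $W$ of $L$ gives an associated bundle $E_W$ on $F$, and $\iota_*E_W$ is natural.

\begin{lem}\label{devissage}
The sheaves $\iota_*E_W$ generate the Grothendieck group of natural sheaves.
\end{lem}

\noindent{\it Proof}.
Let $\F\ne0$ be natural. The points of a given type form a stratum of $\X$, on which admissible isomorphisms act transitively. So the support of $\F$ is a union of strata. Choose one of maximal dimension, $\Sigma$, of type $(T,H)$. Then $\F|_\Sigma$ is a vector bundle. Let $M$ be its fibre at the origin of a chart, and let $\rho$ be the action on $M$ of the admissible germs fixing the origin. Each such germ is the product of an element of $L$ and an $H$-equivariant germ $\gamma$ tangent to the identity.

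The family $t^{-1}\gamma t$, $t\in\C^*$, extends holomorphically to $t=0$, where it is the identity. Hence $\rho(t)^{-1}\rho(\gamma)\rho(t)\to1$. So $\rho(\gamma)-1$ strictly shifts the weights of the scalars, always in the same direction. The extreme weight space on the opposite side is then a nonzero quotient $W$ of $M$ on which the germs act through $L$. Transporting this quotient gives a natural surjection $\F|_\Sigma\to E_W|_\Sigma$. It is holomorphic, as one sees using translations along $T^H$.

We identify $\Sigma$ with an open subset of $F$. All strata have even dimension, so its complement has codimension at least two. By Hartogs' theorem the surjection extends uniquely to a map $\iota^*\F\to E_W$ on $F$. We obtain a natural map $\F\to\iota_*E_W$ that is surjective along $\Sigma$. Its cokernel has support of smaller dimension, and its kernel has smaller multiplicity along $\Sigma$. We conclude by induction on the dimension of the support and the total multiplicity in that dimension.
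\qed

\medskip
\noindent{\it Proof of Proposition \ref{local}}.
Let $\tau$ be the Baum-Fulton-MacPherson Todd class on $Z$; by GAGA it applies to coherent analytic sheaves. We claim that for natural $\F$, the class $\tau(\pi_*\F)$ is local, and that its symbol at $x$ is the character at $e^u$ of the completed stalk of $\pi_*\F$. Here the character is regarded as a rational function on a maximal torus of $L$.

The claim is additive in $\F$, so we may take $\F=\iota_*E_W$. The Riemann-Roch theorem for the orbifold $F$ \cite{Toe} writes $\tau(\pi_*\iota_*E_W)$ as the pushforward of Kawasaki's integrand from the inertia orbifold of $F$. This consists of the triples $(x,K,g)$, with $(x,K)\in F$ and $g\in G_x$ normalizing $K$. By (\ref{cover}) the class is local, with symbol
$$\frac1{|G_x|}\sum_{K,g}\frac{\tr(ge^u\,|\,E_W|_{(x,K)})}{\det(1-g^{-1}e^{-u}\,|\,T_x^K)}.$$
By Molien's formula this is the required character.

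Now let $E$ be a tensor bundle of $T_Y$. The sheaves $\pi^*R^kf_*E$ are natural, and $\pi_*\pi^*$ is the identity. So
$$f_*\bigl(\ch(E)\td(Y)\frown[Y]\bigr)=\sum_k(-1)^k\tau(R^kf_*E)$$
is local. Its symbol is the equivariant Euler characteristic of $E$ on $\tilde T$, which is $\int_{\tilde T}\ch(E)\td(\tilde T)$. Every homogeneous characteristic class is a linear combination of homogeneous parts of classes $\ch(E)\td$. The assertion follows degree by degree.
\qed

\subsection{First reductions}
It remains to compare $Q^Y$ and $Q^\X$ at symplectic $u$. One case is immediate.

\begin{lem}\label{rone}
If $r=1$, then $I^Y_{T,H}=I^\X_{T,H}$ for all $u$.
\end{lem}

\noindent{\it Proof}.
By homogeneity we may set $s_1=1$. We have $1_g1_{g^{-1}}=\det(u\,|\,T/T^g)$, and (\ref{Omega}) gives
$$\int\Omega(1)\Omega(-1)=\frac{e^{-\tr u/2}}{|H|}\sum_g\frac1{\det(1-g^{-1}e^{-u})}.$$
On $\tilde T$ we have $c_1=\tr u$ and $\hat A=e^{-c_1/2}\td$. Since $T/H$ has rational singularities, $\int_{\tilde T}\td$ is the character of $\C[T]^H$. Apply Molien's formula.
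\qed

\medskip
By \cite{V}, $H$ is generated by reflections. Hence $T=T^H\oplus\bigoplus V_j$ and $H=\prod H_j$, with each $(V_j,H_j)$ symplectically irreducible. Every $u\in\End_H(T)$ preserves this decomposition. By (\ref{ideal}), $\tilde T=T^H\times\prod\tilde V_j$. Both symbols are multiplicative, and parabolic subgroups are products. So on both sides
\begin{equation}\label{product}
Q_{T,H}(u)=\hat A_s(u|T^H)\prod_jQ_{V_j,H_j}(u|V_j).
\end{equation}
By the classification (see \cite{BS2,BST} and the references there), each factor $(V,H)$ is of one of the following kinds:
\begin{enumerate}
\item[(A)] $V=\h\oplus\h^*$, and $H$ is an irreducible complex reflection group on $\h$;
\item[(B)] $V=(\C^2)^m$, and $H$ is the wreath product $\Gamma_m=\Gamma^m\rtimes S_m$ of a non-abelian $\Gamma\subset SL_2(\C)$, $m\ge1$;
\item[(C)] $V$ is an irreducible complex representation of dimension four.
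\end{enumerate}
In cases (B) and (C), $u$ is a scalar $\hbar$, and only $u=0$ is symplectic.

\section{Complex reflection groups}

\begin{prop}\label{caseA}
In case {\rm(A)}, $Q^Y_{V,H}=Q^\X_{V,H}$ at all symplectic $u$.
\end{prop}

\noindent{\it Proof}.
The symplectic centralizer of $H$ is $\C^*$ or $SL_2$, so we may take $u=(x,-x)$ on $\h\oplus\h^*$. No denominator in (\ref{symbol}) vanishes there. Parabolic subgroups are again complex reflection groups \cite{BST}. So it is enough to prove $I^Y(u)=I^\X(u)$ for any complex reflection group $H$, possibly reducible, and any projective crepant resolution $\tilde V$. Put $m=\dim\h$.

We use two known facts. First, $\tilde V$ deforms equivariantly for this $\C^*$ to a smooth Calogero-Moser space, in a smooth family whose fixed locus is proper over the base \cite{GK,BSh}. Second, the fixed points of that space are indexed by the irreducible characters $\chi$ of $H$, and the tangent weights $\pm w_1,\dots,\pm w_m$ at the point $\chi$ satisfy
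\begin{equation}\label{hook}
\frac1{|H|}\sum_g\frac{\chi(g)}{\det(1-qg^{-1}|\h)}=\frac{q^b}{\prod_j(1-q^{w_j})}
\end{equation}
for an integer $b$ \cite[\S4]{Be}. For symmetric groups this is the $q$-hook formula. Letting $q\to1$ gives $\prod w_j=|H|/\chi(1)$. Fixed points and weights are constant in the family, so
\begin{equation}\label{fixed}
I^Y(u)=\sum_\chi\frac{\chi(1)^2}{|H|^2(-x^2)^m}
\prod_{k=1}^r\prod_{j=1}^m\left(\frac{s_kw_jx/2}{\sinh(s_kw_jx/2)}\right)^2 .
\end{equation}

Let $a^*(g)$ be the age of $g$ on $\h^*$. By (ii), the map
$$1_g\longmapsto x^{a(g)}e^{-\pi i\,a^*(g)}\,g$$
is a ring homomorphism into $\C H[x]$. An eigenvalue $e^{i\varphi}$ of $g$ on $\h$, with $0<\varphi<2\pi$, contributes together with its dual the factor $i/(2\sin\frac{\varphi-ix}2)$ to (\ref{Omega}). It contributes $1-\varphi/2\pi$ to $a^*(g)$, and
$$x\,e^{-i(\pi-\varphi/2)}\cdot\frac i{2\sin\frac{\varphi-ix}2}
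=\frac{x\,e^{-x/2}}{1-e^{-i\varphi-x}} .$$
An eigenvalue $1$ contributes the right-hand side with $\varphi=0$. Thus $\Omega$ is sent to the central element
$$x^me^{-mx/2}\sum_g\frac g{\det(1-e^{-x}g^{-1}|\h)} .$$
By (\ref{hook}), this element acts in the representation $\chi$ by the scalar
$$e^{cx}\prod_j\frac{w_jx/2}{\sinh(w_jx/2)}$$
for some constant $c$. Passing to $\Omega(y)$ replaces $x$ by $yx$, so the exponential cancels in $\Omega(s_k)\Omega(-s_k)$. Finally, the coefficient of $1$ in a central element with eigenvalues $\alpha_\chi$ is $\sum_\chi\chi(1)^2\alpha_\chi/|H|$. By (ii), $I^\X(u)$ is the right-hand side of (\ref{fixed}).
\qed

\section{Wreath products}

In case (B) there is no symplectic torus to localize with. We show that both sides depend on $\Gamma$ only through one number, and then compare with $\Gamma=\Z/2$.

Let $\Gamma\subset SL_2(\C)$ be any nontrivial finite group, let $S$ be the minimal resolution of $\C^2/\Gamma$, and take $\tilde V=S^{[m]}$. Put
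$$\mu(\Gamma)=\chi(S)-\frac1{|\Gamma|}=\frac{|\Hom(\Z^2,\Gamma)|-1}{|\Gamma|}.$$
For the scalar action, $\int_S1=1/(|\Gamma|\hbar^2)$ and $c_1(S)=2\hbar$. Hence for any power series $R(c_1,c_2)$,
\begin{equation}\label{surface}
\lim_{\hbar\to0}\left(\int_SR-\frac1{|\Gamma|}\int_{\C^2}R\right)
=\mu(\Gamma)\cdot(\text{coefficient of } c_2\text{ in } R).
\end{equation}
Taking $R=\hat A$ and using Lemma \ref{rone} gives the classical identity
\begin{equation}\label{twelve}
\frac1{|\Gamma|}\sum_{\gamma\ne1}\frac1{\det(1-\gamma)}=\frac{\mu(\Gamma)}{12}.
\end{equation}

On either side, let $Z_\Gamma=\sum_mI_{\C^{2m},\Gamma_m}z^m$, and let $Z_1$ be the same series for the symmetric groups. A parabolic subgroup of $\Gamma_m$ is given by a subset of $\{1,\dots,m\}$ (the points at the origin), a partition of its complement, and one of $|\Gamma|^{k-1}$ choices for each block of size $k$. So (\ref{symbol}) says
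\begin{equation}\label{wreathQ}
\log\sum_{m\ge0}Q_{\C^{2m},\Gamma_m}(\hbar)\frac{z^m}{|\Gamma_m|}
=\log Z_\Gamma-\frac1{|\Gamma|}\log Z_1 .
\end{equation}

\begin{lem}\label{beta}
There are series $\beta^Y(z)$ and $\beta^\X(z)$, independent of $\Gamma$, such that the limit of {\rm(\ref{wreathQ})} as $\hbar\to0$ is $\mu(\Gamma)\beta^Y$ for the resolution and $\mu(\Gamma)\beta^\X$ for the orbifold.
\end{lem}

\noindent{\it Proof}.
We begin with the resolution. For $u\in\mathfrak{gl}_2$ put $R(u)=\det u\cdot\log Z_1^Y(u)$. This equals $\sum_{k\ge1}Q^Y_{\C^{2k},S_k}(u)z^k/k!$. It is a power series in $c_1$, $c_2$ and $z$, by Proposition \ref{local} for the symmetric products of an abelian surface. We claim that $\log Z^Y_\Gamma=\int_SR$.

For a toric surface the claim is the localization formula on its Hilbert schemes. In general, localize both sides for the scalar action. A fixed subscheme of $S$ is supported on $S^{\C^*}$. So both sides are sums over the components of $S^{\C^*}$, and each term depends only on the equivariant formal neighbourhood of that component. A component is a point or a $(-2)$-curve. Its neighbourhood is that of the origin in $\C^2$ or of the zero section in $T^*\PP^1$. Both are toric, so the claim holds. By (\ref{surface}) we may take for $\beta^Y$ the coefficient of $c_2$ in $R$.

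We turn to the orbifold. For $u=\hbar$ and $\dim T=2m$, (ii) gives
$$I^\X_{T,H}=\frac{\hbar^{-2m}}{|H|}\sum_{\rho\in\Hom(A,H)}\prod_j\psi(\rho(\gamma_j),y_j\hbar),$$
where
$$\psi(g,t)=i^{\,a(g)}\left(\frac{t^{2m}}{\det(1-g^{-1}e^{-t})}\right)^{1/2}
=\frac{(it)^{a(g)}}{d_g}\,(1+O(t)).$$
For $g\in\Gamma_m$ this is a product over the cycles of $g$. A cycle of length $k$ with cycle product $\gamma\in\Gamma$ contributes $\frac{(it)^{k-1}}k\psi(\gamma,kt)$.

Now decompose a representation of $A$ in $\Gamma_m$ into its transitive parts, as in the exponential formula for wreath products \cite{Mu,O}. The Riemann-Hurwitz formula gives $\sum_p(k_p-1)-2|A:B|=2g_B-2$, where $g_B$ is the genus of $C_B$. Therefore
$$\log Z^\X_\Gamma=\sum_B\frac{w_Bz^{|A:B|}}{|A:B|}\cdot
\frac{\hbar^{2g_B-2}}{|\Gamma|}\sum_{\rho\in\Hom(B,\Gamma)}\prod_p\psi(\rho_p,k_py_p\hbar),$$
where $\rho_p$ is the monodromy around $p$. Subtracting $\frac1{|\Gamma|}\log Z_1^\X$ removes the trivial $\rho$. Each nontrivial $\rho_p$ supplies a factor $\hbar$. We compute the limit of the expression following the dot.

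If $g_B\ge2$, the limit is $0$. If $g_B=1$, only the $\rho$ with all $\rho_p=1$ survive, and the limit is $\mu(\Gamma)$. If $g_B=0$, a nontrivial $\rho$ has at least two nontrivial $\rho_p$. Those with exactly two survive, and for given $p,p'$ they correspond to the elements $\gamma\neq1$. By (\ref{twelve}) the limit is
$$-\frac{\mu(\Gamma)}{12}\sum_{p<p'}k_py_p\,k_{p'}y_{p'}=\mu(\Gamma)\,e_B,$$
since $\sum_pk_py_p=0$. In each case we get $\mu(\Gamma)$ times a quantity independent of $\Gamma$.
\qed

\begin{prop}\label{caseB}
In case {\rm(B)} with $\tilde V=S^{[m]}$, we have $Q^Y_{V,H}(0)=Q^\X_{V,H}(0)$.
\end{prop}

\noindent{\it Proof}.
For $\Gamma=\Z/2$ the groups $\Gamma_m$ belong to case (A), and these models occur in the Hilbert schemes of a Kummer surface. Since $\mu(\Z/2)\ne0$, Proposition \ref{caseA} and Lemma \ref{beta} give $\beta^Y=\beta^\X$. Now apply Lemma \ref{beta} to the given $\Gamma$.
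\qed

\section{Four-dimensional groups}

Let $H\subset Sp(V)$ with $\dim V=4$, and let $\tilde V\to V/H$ be any projective crepant resolution. Its odd cohomology vanishes \cite{Ka1}, and $H^2(\tilde V)$ is spanned by the exceptional divisors $E_j$. The two-dimensional components $F_k$ of the central fibre have a nondegenerate intersection form \cite{CM}, so their classes are a basis of $H^4(\tilde V)$. We write $\|\cdot\|^2$ for the resulting quadratic form on $H^4(\tilde V)$.

\subsection{The second Chern class}
Let $\omega$ be the symplectic form. For a reflection $\sigma$, let $N_\sigma$ be the image of $1-\sigma$, and let $\omega_\sigma$ be the pullback of $\omega$ by the projection onto $N_\sigma$. Define $\epsilon(\sigma,\sigma')$ by $\omega_\sigma\wedge\omega_{\sigma'}=\epsilon(\sigma,\sigma')\,\omega^2/2$. This is the determinant of the projection $V\to N_\sigma\oplus N_{\sigma'}$. That map is linear for an $H$-invariant quaternionic structure. Hence $\epsilon>0$ if $N_\sigma\ne N_{\sigma'}$, and $\epsilon=0$ otherwise. The map $\sigma^{-1}-\sigma'=(\sigma^{-1}-1)+(1-\sigma')$ factors through the projection and its adjoint, which shows
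\begin{equation}\label{eps}
\det(1-\sigma\sigma')=\bigl(\epsilon(\sigma,\sigma')\,d_\sigma d_{\sigma'}\bigr)^2 .
\end{equation}
Define a class function $\theta$ by
$$\theta(g)=1-\frac12\sum_{\sigma\sigma'=g}\epsilon(\sigma,\sigma')\ \ \text{ if } a(g)=2,
\qquad\theta(g)=0\ \ \text{ otherwise}.$$
Note that $\theta(g^{-1})=\theta(g)$.

\begin{lem}\label{ctwo}
We have
$$\Bigl\|\frac{c_2(\tilde V)}{24}\Bigr\|^2=\frac1{|H|}\sum_{a(g)=2}\frac{\theta(g)^2}{\det(1-g)} .$$
\end{lem}

\noindent{\it Proof}.
Put $\Lambda=\C[V]\rtimes H$. By \cite{BK} there is a $\C[V]^H$-linear equivalence $D^b(\Lambda)\simeq D^b(\tilde V)$, given by a tilting bundle. After twisting by a line bundle, it sends $\C[V]$ to $\OO$. Sending a representation $W$ to $\C[V]\otimes W$, we identify class functions with $K(\tilde V)_\C$. Let $\Theta$ be the class corresponding to $\theta$.

We can write $\theta(g)=\eta(g)\det(1-g)$ with $\eta$ a class function. By the Koszul resolution, $\Theta$ comes from the virtual module $\eta$ placed at the origin. So $\Theta$ is supported on the central fibre, $\ch_0\Theta=\ch_1\Theta=0$, and $\|\ch_2\Theta\|^2$ is the Euler form $\chi(\eta,\eta)$. The Koszul resolution also shows that $\chi(\eta,\eta)$ is the right-hand side of the lemma. It remains to prove that $\ch_2\Theta=c_2/24$.

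The equivalence identifies Hochschild cohomology and homology, with their cup and cap products and Chern characters. Identify $V$ with $V^*$. By the PBW theorem for symplectic reflection algebras \cite[Theorem 1.3]{EG}, $\Lambda$ has a Hochschild $2$-cocycle $\alpha$ of polynomial degree $-2$ with
$$\alpha(v,w)-\alpha(w,v)=\omega(v,w)+\sum_\sigma\omega_\sigma(v,w)\,\sigma\qquad(v,w\in V).$$
Let $\mathrm{vol}\in HH_4(\Lambda)$ be the antisymmetrization of $1\otimes v_1\otimes\dots\otimes v_4$, for a basis $v_j$ of $V$. Then $\alpha^2\frown\mathrm{vol}$ is the Pfaffian of the displayed form, up to a nonzero constant. That Pfaffian is
$$1+\sum_\sigma\sigma+\frac12\sum_{\sigma,\sigma'}\epsilon(\sigma,\sigma')\,\sigma\sigma'
=\sum_g(1-\theta(g))\,g\ \in HH_0(\Lambda),$$
which is $|H|$ times the Chern character of $[\OO]-\Theta$.

Now use the Hochschild-Kostant-Rosenberg isomorphisms on $\tilde V$, twisted by $\sqrt{\td}$. They turn cup and cap products into wedge products and contractions \cite{CRV}, and the Chern character into $\ch\cdot\sqrt{\td}$ \cite{Ca}. Since $H^2(\OO)=0$, $\alpha$ becomes $\varpi+\kappa$ with $\varpi\in H^0(\wedge^2T)$ and $\kappa\in H^1(T)$. A suitable multiple of $\mathrm{vol}$ becomes a holomorphic $4$-form $\upsilon$. Thus in $\bigoplus_pH^p(\wedge^pT^*)$,
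$$(\varpi+\kappa)^2\lrcorner\,\upsilon=1+0+\Bigl(\frac{c_2}{24}-\ch_2\Theta\Bigr).$$
In degree $0$ we get $\varpi^2\lrcorner\,\upsilon=1$, so the $2$-form $\varpi\lrcorner\,\upsilon$ is nondegenerate everywhere. In degree $1$ we then get $\kappa=0$. So the part of degree $2$ vanishes. Integrating it over each $F_k$ gives $\ch_2\Theta=c_2/24$ in $H^4(\tilde V)$.
\qed

\subsection{Comparison}

\begin{prop}\label{caseC}
In case {\rm(C)}, $Q^Y_{V,H}(0)=Q^\X_{V,H}(0)$.
\end{prop}

\noindent{\it Proof}.
A class of degree $k$ contributes to $Q_{V,H}$ a multiple of $\hbar^{k-4}$, so only degree $4$ matters. Put $\xi=-\ch_2/24$ on $\tilde V$ and $\xi=[\log\Omega]_2$ on $[V/H]$. On both sides, the part of degree $4$ of $\hat A_s$ is a sum of terms involving a single $s_j$ and the term $4\xi^2\sum_{j<k}s_j^2s_k^2$. By Lemma \ref{rone} it is enough to treat $\xi^2$.

Set $\hbar=1$. For a parabolic $K$, let $M(K)$ be $|K|\int\xi^2$, computed on the model of $(V,K)$. Then (\ref{symbol}) gives for the contribution of $\xi^2$
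\begin{equation}\label{inv}
M(H)-M(1)-\sum_{\dim V^K=2}\bigl(M(K)-M(1)\bigr).
\end{equation}
On each side we split $M=M_0+M_1+M_2$ so that:
\begin{enumerate}
\item[(a)] $M_0(K)=|K|\,(\int\xi)^2/\int1$;
\item[(b)] $M_1(1)=0$ and $M_1(H)=\sum_{\dim V^K=2}M_1(K)$;
\item[(c)] $M_2(K)=0$ for $K\ne H$, and $M_2(H)=\sum_{a(g)=2}\theta(g)^2/\det(1-g)$.
\end{enumerate}
This will finish the proof. Indeed, the terms $M_0$ agree by Lemma \ref{rone}, the terms $M_1$ drop out of (\ref{inv}), and the terms $M_2$ agree.

On the resolution, $H^4_{\C^*}(\tilde V)$ is the sum of the spans of $\hbar^2$, of the $\hbar E_j$, and of the $F_k$. These three spaces are mutually orthogonal, because $E_j$ is contracted and $F_k$ is a compact surface. Let $M_0,M_1,M_2$ come from the three projections of $\xi$. Then (a) is clear, and (c) is Lemma \ref{ctwo}.

For (b), let $\Sigma\subset V/H$ be the singular locus. The pushforwards of $E_jE_k$ and $E_j\xi$ are equivariant Borel-Moore classes on $\Sigma$ of positive dimension. So they are determined by their restrictions to $\Sigma\setminus0$. The punctured planes $V^K\setminus0$ form an \'etale covering of $\Sigma\setminus0$, of total degree $|H|/|K|$ over the component belonging to $K$. Along such a plane the resolution is $V^K\times S_K$, with $S_K$ the minimal resolution of $\C^2/K$. Hence the span of the $E_j$, with its form multiplied by $|H|$, is the $H$-invariant part of the orthogonal sum of the corresponding spans for the $V^K\times S_K$, with their forms multiplied by $|K|$. The projection of $\xi$ corresponds to the family of its projections. This proves (b).

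On the orbifold, write $\xi=\sum\xi_g1_g$. By (ii), $M(K)=\sum_{g\in K}\xi_g\xi_{g^{-1}}$. Let $M_a$ be the sum of the terms with $a(g)=a$. Again (a) is clear. We have
$$\xi=[\Omega]_2-\tfrac12[\Omega]_1^2,\qquad
[\Omega]_1=\hbar+\sum_\sigma\frac i{d_\sigma}1_\sigma .$$
By (\ref{eps}), $\sigma\sigma'$ can be a reflection only if $\sigma$ and $\sigma'$ fix the same plane. So for a reflection $g$, the coefficient $\xi_g$ may be computed in the pointwise stabilizer of $V^g$. This gives (b). If $a(g)=2$, then (\ref{eps}) gives
$$\xi_g=-\frac1{d_g}+\frac12\sum_{\sigma\sigma'=g}\frac1{d_\sigma d_{\sigma'}}=-\frac{\theta(g)}{d_g},$$
and (c) follows.
\qed

\begin{exam}
The group $Q_8\times_{\Z/2}D_8$ of \cite{BS1} gives an independent check. It has order $32$ and $17$ conjugacy classes. Besides $\pm1$ it contains $10$ reflections and $20$ elements with $\det(1-g)=4$. On the resolution, Euler characteristics give $Q(0)=32\cdot17-1-10\cdot3=513$ for the class $c_4$. Molien's formula gives $Q(0)=\frac{20}4+\frac1{16}$ for the Todd class $(3c_2^2-c_4)/720$. So $Q(0)=1386$ for $c_2^2$. On the orbifold, $\theta(-1)=-4$ and $\theta$ vanishes elsewhere. The terms $M_0$ and $M_2$ of $(24\xi)^2$ contribute $810$ and $576$, and their sum is $1386$.
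\end{exam}

\section{Global formulas}

\subsection{Change of resolution}
Proposition \ref{caseB} concerns one particular local resolution. We reduce to it by flops.

\begin{lem}\label{flop}
The left-hand side of {\rm(\ref{goal})} is the same for all projective crepant resolutions of $Z$. If one exists, then there is one all of whose local factors of kind {\rm(B)} are the Hilbert schemes $S^{[m]}$.
\end{lem}

\noindent{\it Proof}.
Let $Y$ and $Y'$ be two such resolutions. By \cite[Theorem 2.2]{N1}, their Kuranishi spaces are finite coverings of that of $Z$, and a general deformation of $Z$ is smooth. So over a suitable disc there are deformations $\mathcal Y\to\mathcal Z\leftarrow\mathcal Y'$ in which both maps are isomorphisms over $t\neq0$. After shrinking the disc, $Z\subset\mathcal Z$ is a homotopy equivalence. Both classes then equal the image of $\hat A_s(\mathcal Z_t)\frown[\mathcal Z_t]$ in $H_*(\mathcal Z)$.

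For the second assertion, let $\ell_j$ be a component of a general fibre of $E_j$ over its image. The matrix $(E_j\cdot\ell_k)$ is invertible, since Cartan matrices are definite. Choose a $\Q$-divisor $\Delta=\sum b_jE_j$ with $\Delta\cdot\ell_j=1$ if $E_j$ lies over a stratum of transversal type $A_1$, and $\Delta\cdot\ell_j=N\gg0$ otherwise. Run the $\Delta$-minimal model program over $Z$ \cite{BCHM}. A divisorial contraction would contract some $\ell_j$, which is impossible. So all steps are flops, and flops preserve smoothness of projective symplectic varieties \cite{N2}. We reach a crepant resolution on which $\Delta$ is relatively nef.

Let $\tilde V$ be one of its local factors of kind (B). We may assume $m\ge2$. On $S^{[m]}$, the transform of $\Delta$ is the sum of a class ample over $S^{(m)}$ and $N$ times the pullback of an ample class of $S^{(m)}$. So it is ample for large $N$. Since $\Delta$ is nef on $\tilde V$, the small birational map $\tilde V\dashrightarrow S^{[m]}$ is a morphism. Its target is smooth, so it is an isomorphism.
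\qed

\medskip
\noindent{\it Proof of Theorem \ref{main}}.
Choose $Y$ as in Lemma \ref{flop}. By Propositions \ref{caseA}, \ref{caseB}, \ref{caseC} and the product formula (\ref{product}), $Q^Y_{T,H}=Q^\X_{T,H}$ at symplectic $u$ for every type. Hence $[Q^Y]=[Q^\X]$. By Proposition \ref{local} this is (\ref{goal}).
\qed

\subsection{Symmetric products}\

\medskip
\noindent{\it Proof of Theorem \ref{sym}}.
Apply (\ref{goal}) to $\X=[S^n/S_n]$. By (i), the right-hand side is $\frac1{n!}$ times a sum over $\rho\in\Hom(A,S_n)$ of classes on $(S^n)^{\rho(A)}$. Each class is the exterior product of the contributions of the orbits of $\rho$.

Consider an orbit $A/B$. Its fixed locus is a copy of $S$, and its obstruction bundle is $T_S\otimes H^1(C_B,\OO)$ \cite{FG}. By (\ref{Omega}), a cycle of length $k$ contributes
$$\frac{(iy)^{k-1}}k\Bigl(1+\frac{(ky)^2}{24}c_2(S)\Bigr)$$
to $\Omega(y)$. So the orbit contributes $w_B(1+e_Bc_2)\,c_2^{\,g_B}=w_B\alpha_B$. Each subgroup of index $d$ gives $(d-1)!$ transitive actions on $d$ points. The exponential formula now gives the assertion, as in \cite[\S3]{O}.
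\qed

\begin{exam}
Let $S$ be a K3 surface and $n=r=2$. The coefficient of $s_1^2s_2^2$ in $\int\hat A_s$ is $\int c_2^2/144$. In Theorem \ref{sym}, the disconnected double covering contributes $4$ to this coefficient. The six double coverings of genus zero together contribute $1$, and the one of genus one contributes $\frac34$. We recover the known value $\int_{S^{[2]}}c_2^2=828$.
\end{exam}

\begin{thebibliography}{99}

\bibitem{Al} P.~Aluffi, {\it Modification systems and integration in their Chow groups}, Selecta Math. 11 (2005).

\bibitem{Ba} V.~Batyrev, {\it Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. 1 (1999).

\bibitem{Be} G.~Bellamy, {\it Endomorphisms of Verma modules for rational Cherednik algebras}, Transform. Groups 19 (2014); arXiv:1312.7524.

\bibitem{BS1} G.~Bellamy and T.~Schedler, {\it A new linear quotient of $\C^4$ admitting a symplectic resolution}, Math. Z. 273 (2013).

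\bibitem{BS2} G.~Bellamy and T.~Schedler, {\it On the (non)existence of symplectic resolutions of linear quotients}, Math. Res. Lett. 23 (2016).

\bibitem{BST} G.~Bellamy, J.~Schmitt and U.~Thiel, {\it On parabolic subgroups of symplectic reflection groups}, Glasg. Math. J. 65 (2023); arXiv:2112.01268.

\bibitem{BK} R.~Bezrukavnikov and D.~Kaledin, {\it McKay equivalence for symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math. 246 (2004).

\bibitem{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, {\it Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem{Bo} S.~Boissi\`ere, {\it Chern classes of the tangent bundle on the Hilbert scheme of points on the affine plane}, J. Algebraic Geom. 14 (2005).

\bibitem{BN} S.~Boissi\`ere and M.~Nieper-Wi{\ss}kirchen, {\it Universal formulas for characteristic classes on the Hilbert schemes of points on surfaces}, J. Algebra 315 (2007).

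\bibitem{BSh} C.~Bonnaf\'e and P.~Shan, {\it On the cohomology of Calogero-Moser spaces}, Int. Math. Res. Not. (2020); arXiv:1708.09729.

\bibitem{BL} L.~Borisov and A.~Libgober, {\it McKay correspondence for elliptic genera}, Ann. of Math. 161 (2005).

\bibitem{CRV} D.~Calaque, C.~Rossi and M.~Van den Bergh, {\it C\u{a}ld\u{a}raru's conjecture and Tsygan's formality}, Ann. of Math. 176 (2012).

\bibitem{Ca} A.~C\u{a}ld\u{a}raru, {\it The Mukai pairing II: the Hochschild-Kostant-Rosenberg isomorphism}, Adv. Math. 194 (2005).

\bibitem{CM} M.~de Cataldo and L.~Migliorini, {\it The hard Lefschetz theorem and the topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).

\bibitem{CR} W.~Chen and Y.~Ruan, {\it A new cohomology theory of orbifold}, Comm. Math. Phys. 248 (2004).

\bibitem{EJK} D.~Edidin, T.~Jarvis and T.~Kimura, {\it New products, Chern classes, and power operations in orbifold K-theory}, arXiv:1202.0603.

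\bibitem{EGL} G.~Ellingsrud, L.~G\"ottsche and M.~Lehn, {\it On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. 10 (2001).

\bibitem{ET} D.~Epstein and W.~Thurston, {\it Transformation groups and natural bundles}, Proc. London Math. Soc. 38 (1979).

\bibitem{EG} P.~Etingof and V.~Ginzburg, {\it Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).

\bibitem{FG} B.~Fantechi and L.~G\"ottsche, {\it Orbifold cohomology for global quotients}, Duke Math. J. 117 (2003).

\bibitem{FST} B.~Fedosov, B.-W.~Schulze and N.~Tarkhanov, {\it On the index theorem for symplectic orbifolds}, Ann. Inst. Fourier 54 (2004).

\bibitem{FLNU} T.~de Fernex, E.~Lupercio, T.~Nevins and B.~Uribe, {\it Stringy Chern classes of singular varieties}, Adv. Math. 208 (2007).

\bibitem{GK} V.~Ginzburg and D.~Kaledin, {\it Poisson deformations of symplectic quotient singularities}, Adv. Math. 186 (2004).

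\bibitem{IR} Y.~Ito and M.~Reid, {\it The McKay correspondence for finite subgroups of $SL(3,\C)$}, in Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996.

\bibitem{JKK} T.~Jarvis, R.~Kaufmann and T.~Kimura, {\it Stringy K-theory and the Chern character}, Invent. Math. 168 (2007).

\bibitem{Ka1} D.~Kaledin, {\it McKay correspondence for symplectic quotient singularities}, Invent. Math. 148 (2002).

\bibitem{Ka2} D.~Kaledin, {\it Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem{LS} M.~Lehn and C.~Sorger, {\it The cup product of Hilbert schemes for K3 surfaces}, Invent. Math. 152 (2003).

\bibitem{Mu} T.~M\"uller, {\it Enumerating representations in finite wreath products}, Adv. Math. 153 (2000).

\bibitem{N1} Y.~Namikawa, {\it Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).

\bibitem{N2} Y.~Namikawa, {\it On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006).

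\bibitem{O} T.~Ohmoto, {\it Generating functions of orbifold Chern classes I: symmetric products}, Math. Proc. Cambridge Philos. Soc. 144 (2008).

\bibitem{PPT} M.~Pflaum, H.~Posthuma and X.~Tang, {\it An algebraic index theorem for orbifolds}, Adv. Math. 210 (2007).

\bibitem{R} Y.~Ruan, {\it Cohomology ring of crepant resolutions of orbifolds}, arXiv:math/0108195.

\bibitem{Toe} B.~To\"en, {\it Th\'eor\`emes de Riemann-Roch pour les champs de Deligne-Mumford}, $K$-Theory 18 (1999).

\bibitem{To} B.~Totaro, {\it Chern numbers for singular varieties and elliptic homology}, Ann. of Math. 151 (2000).

\bibitem{V} M.~Verbitsky, {\it Holomorphic symplectic geometry and orbifold singularities}, Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
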